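# Functionals of a support boundary: exact minimax constants, arbitrary smoothness, and adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a Poisson process of intensity $n$ above an unknown Hölder function $g$ on $[0,1]^d$ and estimate $\int\Phi(g)$. For smoothness $\beta\le1$ we find the exact asymptotic minimax risk, locally and globally, and show that the unbiased estimator of Reiß and Wahl is efficient among all estimators. For every $\beta>0$ we construct an exactly unbiased rate-optimal estimator, and deduce the minimax rates for $L^p$-norms and $L^p$-testing. Finally, we determine the price of not knowing $\beta$.

## 1. Introduction

Let $D=[0,1]^d$. Under $P_g$ we observe a Poisson process $(X_j,Y_j)_{j\ge1}$ on $D\times\mathbb R$ with intensity $n\mathbf 1\{y\ge g(x)\}$. The class $\mathcal C^\beta(R)$ consists of the functions whose partial derivatives of order $\lceil\beta\rceil-1$ are Hölder continuous with exponent $\beta-\lceil\beta\rceil+1$ and constant $R$, for the Euclidean norm. Put
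$$F(g)=\int_D\Phi(g(x))\,dx,\qquad v_n=v_n(\beta)=n^{-\frac{2\beta+d}{\beta+d}},\qquad r_n=r_n(\beta)=n^{-\frac{\beta+d/(2p)}{\beta+d}} .$$
Our local results assume

**(A)** $\Phi\in C^1(\mathbb R)$ and $|\Phi'(u)|\le Ce^{C|u|}$.

For $f\in\mathcal C^\beta(R)$ let $\mathcal U_\delta=\{g\in\mathcal C^\beta(R):\|g-f\|_\infty\le\delta\}$, and define
$$\underline{\mathcal R}(f)=\lim_{\delta\downarrow0}\liminf_{n}\,\inf_{\tilde F}\sup_{g\in\mathcal U_\delta}\frac{E_g(\tilde F-F(g))^2}{v_n},\qquad
\overline{\mathcal R}(\hat F;f)=\lim_{\delta\downarrow0}\limsup_{n}\sup_{g\in\mathcal U_\delta}\frac{E_g(\hat F-F(g))^2}{v_n}.$$
Neighbourhoods in $L^2$ give the same limits, since $L^2$-convergence in $\mathcal C^\beta(R)$ implies uniform convergence. For $\beta\le1$ set
$$\hat g(x)=\min_j\big(Y_j+R|x-X_j|^\beta\big),\qquad 
\hat F^{\rm RW}=\int_D\Phi(\hat g)-\frac1n\sum_j\Phi'(Y_j)\mathbf 1\{Y_j\le\hat g(X_j)\}.$$

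### Previous results

The exponent in $v_n$ is known from related models. It goes back to Korostelev and Tsybakov [KT] for images and to Gayraud [G1] for density supports. See [G2] for tests about a support, and [BR, APR] for volumes of convex and smooth sets.

In the present model, with $d=1$ and $\beta\le1$, Reiß and Selk [RS] treated linear functionals. They constructed the minimum variance unbiased (UMVU) estimator and proved completeness of $\hat g$ and central limit theorems. In the regression version they gave an adaptive estimator which loses a factor $(\log n)^2$ in mean squared error. They left open whether any loss is necessary.

Reiß and Wahl [RW], again for $d=1$ and $\beta\le1$, proved that $\hat F^{\rm RW}$ is UMVU. Their local minimax result (Corollary 2.10 and Theorem 2.14) consists of
$$\overline{\mathcal R}(\hat F^{\rm RW};f)\le\Gamma\big(\tfrac\beta{\beta+1}\big)\big(\tfrac{2R\beta}{\beta+1}\big)^{\frac1{\beta+1}}\|\Phi'\circ f\|_2^2\tag{1}$$
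and a lower bound of the same form with an unspecified constant. They also showed that $r_n$ is the minimax rate for estimating $\|g\|_p$ and for $L^p$-testing. They remark that their approach may fail for $\beta>1$, and they conjecture that adaptation is possible.

Last and Molchanov [LM] extended the unbiased construction to general Poisson hulls and proved normal approximations. To my knowledge, no exact minimax constant was known in this model.

### New results

Let $\omega_d$ be the volume of the unit ball, and put
$$\kappa(R)=\Gamma\Big(\frac{2\beta+d}{\beta+d}\Big)\Big(\frac{\beta+d}{\beta\,\omega_d}\Big)^{\frac\beta{\beta+d}}R^{\frac d{\beta+d}} .$$

**Theorem 1 (exact constant).** Let $d\ge1$, $0<\beta\le1$, and assume (A). For every $f\in\mathcal C^\beta(R)$,
$$\underline{\mathcal R}(f)=\overline{\mathcal R}(\hat F^{\rm RW};f)=
\begin{cases}\kappa(R)\displaystyle\int_D\Phi'(f)^2,&\beta<1,\\[2mm]
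\kappa(R)\displaystyle\int_D\Phi'(f)^2\sqrt{1-|\nabla f|^2/R^2},&\beta=1.\end{cases}$$
For $B>0$, the minimax risk over $\{g\in\mathcal C^\beta(R):\|g\|_\infty\le B\}$ is $\big(\kappa(R)\max_{|u|\le B}\Phi'(u)^2+o(1)\big)v_n$. The minimax risk for $\int g$ over all of $\mathcal C^\beta(R)$ is $(\kappa(R)+o(1))v_n$.

For $d=1$, $\kappa(R)$ is exactly half the constant in (1). For example, the minimax risk for the integral of an $R$-Lipschitz curve is asymptotic to $\frac12\sqrt{\pi R}\,n^{-3/2}$. The theorem also shows that the lower bound in [RW, Theorem 2.14] needs an extra hypothesis when $\beta=1$: at $f(x)=Rx$ the local constant is zero.

**Theorem 2 (arbitrary smoothness).** Let $d\ge1$ and $\beta,R>0$.

(a) Assume (A). There is an estimator $\hat F$ which, for all large $n$, is exactly unbiased on $\mathcal C^\beta(R)$, and which satisfies
$$\overline{\mathcal R}(\hat F;f)\le CR^{\frac d{\beta+d}}\|\Phi'\circ f\|_2^2\qquad\text{for all }f\in\mathcal C^\beta(R).$$
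If $f\in\mathcal C^\beta(R_0)$ with $R_0<R$, then $\underline{\mathcal R}(f)\ge C^{-1}(R-R_0)^{\frac d{\beta+d}}\|\Phi'\circ f\|_2^2$. Here $C=C(\beta,d)$.

(b) Let $1\le p<\infty$. The minimax rate for estimating $\|g\|_p$ over $\mathcal C^\beta(R)$ is $r_n$, in mean absolute error and in root mean squared error. For testing $g=0$ against $\{g\in\mathcal C^\beta(R):\|g\|_p\ge\rho_n\}$, the minimax sum of errors tends to $0$ if $\rho_n/r_n\to\infty$ and to $1$ if $\rho_n/r_n\to0$.

**Theorem 3 (price of adaptation).** Fix $d\ge1$ and $0<\beta_0<\beta_1<\infty$.

(a) Let $\Phi$ be Lipschitz. A single estimator has maximal mean squared error $O(v_n(\beta)\log n)$ on $\mathcal C^\beta(R)$ for every $\beta\in(0,\beta_1]$ and every $R$.

(b) Let $\Phi$ be $C^1$ near $u_0$, with $\Phi'(u_0)\ne0$. Suppose an estimator has mean squared error $O(n^{-\epsilon}v_n(\beta))$ at $g\equiv u_0$ for some $\epsilon>0$. Then, for large $n$, its maximal mean squared error on $\mathcal C^\beta(R)$ is at least a positive multiple of $v_n(\beta)\log n$.

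(c) Fix $R>0$ and $1\le p<\infty$, and test $g=0$ against
$$\bigcup_{\beta_0\le\beta\le\beta_1}\big\{g\in\mathcal C^\beta(R):\|g\|_p\ge C_*\,r_n(\beta)(\log\log n)^{1/(2p)}\big\}.$$
The minimax sum of errors tends to $0$ if $C_*$ is large, and to $1$ if $C_*$ is small.

By (b), an estimator that is optimal up to logarithms for some $\beta'>\beta$ must lose a factor $\log n$ at $\beta$. So the adaptation conjecture of [RW] holds with this factor and fails without it. If a bound on $\|g\|_\infty$ is known, (a) covers every locally Lipschitz $\Phi$, after modifying $\Phi$ outside a compact interval. We do not determine the exact constant for $\beta>1$.

Throughout, $C$ denotes constants that may change. We use the Campbell and Mecke formulas [LP], and the standard likelihood ratio
$$\frac{dP_g}{dP_f}=e^{n\int(g-f)}\,\mathbf 1\{Y_j\ge g(X_j)\ \forall j\},\qquad g\ge f.\tag{2}$$

## 2. Preliminaries for $\beta\le1$

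A *gauge* is a function $c(v)=c_{R,a}(v)=R|v|^\beta-a\cdot v$, where $a=0$ if $\beta<1$ and $|a|<R$ if $\beta=1$. It is subadditive, positively homogeneous of degree $\beta$, and comparable to $|v|^\beta$.

Let $(X_j,U_j)$ be a unit-rate Poisson process on $\mathbb R^d\times[0,\infty)$, and let $Z=\min_j(U_j+c(-X_j))$. Then
$$P(Z>u)=\exp\Big(-\int(u-c(v))_+\,dv\Big)=\exp\Big(-\frac{\beta\,|\{c\le1\}|}{\beta+d}\,u^{\frac{\beta+d}\beta}\Big).$$
If $a=0$, then $|\{c\le1\}|=\omega_dR^{-d/\beta}$. If $\beta=1$ and $e=|a|/R$, then $\{c\le1\}$ is an ellipsoid with one semi-axis $R^{-1}(1-e^2)^{-1}$ and $d-1$ semi-axes $R^{-1}(1-e^2)^{-1/2}$. Integrating in $u$ gives, in both cases,
$$EZ=K(R,a):=\kappa(R)\sqrt{1-|a|^2/R^2}.\tag{3}$$

The next identity is a form of the variance formula in [RW, LM].

**Lemma 4.** Let $\eta$ be a Poisson process on $\mathbb R^d\times\mathbb R$ with intensity measure $\lambda$. For $z=(x,y)$ put
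$$H(z,\eta)=\mathbf 1\{y\le Y+c(x-X)\text{ for all }(X,Y)\in\eta\}.$$
Let $\varphi$ satisfy $E(\int|\varphi|H\,d\lambda)^2+E\int\varphi^2H\,d\lambda<\infty$. Then $\Delta=\sum_{z\in\eta}\varphi(z)H(z,\eta)-\int\varphi H\,d\lambda$ has mean $0$ and variance $E\int\varphi^2H\,d\lambda$.

*Proof.* We have $H(z,\eta+\delta_z)=H(z,\eta)$, so Mecke's formula gives $E\Delta=0$. Expand $\Delta^2$ and apply Mecke's formula to each term. All terms are finite because $H$ decreases in $\eta$. The result is
$$E\Delta^2=E\int\varphi^2H\,d\lambda+E\iint\varphi(z)\varphi(z')\,D_{z'}H(z)\,D_zH(z')\,\lambda(dz)\lambda(dz'),$$
where $D_{z'}H(z)=H(z,\eta+\delta_{z'})-H(z,\eta)$. If $D_{z'}H(z)\neq0$ then $y>y'$. Hence the last integrand vanishes. ∎

In Sections 3 and 4 we put $h=n^{-1/(\beta+d)}$ and $t=h^\beta$. Thus $nth^d=1$ and $v_n=t/n$.

## 3. The upper bound in Theorem 1

Let $\xi_g(x)=(\hat g(x)-g(x))/t\ge0$. Take a cube of side $h$ in $D$ containing $x$, and use the point over it with the smallest $Y_j-g(X_j)$. This shows that $\xi_g(x)$ is stochastically smaller than $2Rd^{\beta/2}+\mathrm{Exp}(1)$. In particular, $\mu_g(x):=E_g\xi_g(x)\le C$.

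For large $n$, Lemma 4 therefore applies with $\varphi(x,y)=\Phi'(y)$. It gives
$$v_n^{-1}E_g(\hat F^{\rm RW}-F(g))^2=\int_D\int_0^\infty\Phi'(g(x)+tu)^2P_g(\xi_g(x)>u)\,du\,dx .$$
By (A) and the uniform exponential tail, $\overline{\mathcal R}(\hat F^{\rm RW};f)=\Theta(\Phi'(f)^2)$, where
$$\Theta(w)=\lim_{\delta\downarrow0}\limsup_n\sup_{g\in\mathcal U_\delta}\int_Dw\,\mu_g,\qquad 0\le w\in L^1(D).$$
The functional $\Theta$ is subadditive, and Lipschitz for the $L^1$-norm.

Since $g$ may oscillate at scale $h$, we bound $\mu_g$ on average rather than pointwise. Let $w\ge0$ be smooth, with support at distance $r_0>0$ from $\partial D$. Write $Y_j=g(X_j)+U_j$, and extend $(X_j,U_j)$ to a Poisson process of rate $n$ on $\mathbb R^d\times[0,\infty)$.

Fix a gauge $c=c_{R,a}$. Let $tZ_x=\min_j(U_j+c(x-X_j))$, and write the minimising $X_j$ as $x-hV_x$. The law of $(Z_x,V_x)$ does not depend on $x$, $n$ or $g$. It has all moments, since $c(V_x)\le Z_x$. On the event $\{h|V_x|<r_0\}$ and for $x\in\operatorname{supp}w$, the minimising point is observed, so
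$$\xi_g(x)\le Z_x+t^{-1}\big[g(x-hV_x)-g(x)+h\,a\cdot V_x\big].$$
By Cauchy–Schwarz, the complementary event contributes $o(1)$ to $\mu_g(x)$, uniformly in $x$ and $g$. For $h|v|<r_0$, uniformly in $g\in\mathcal U_1$,
$$\int w(x)[g(x-hv)-g(x)]\,dx=\int_Dg(x)[w(x+hv)-w(x)]\,dx=h\,v\cdot\int g\nabla w+O(h^2|v|^2).$$
With (3), and writing $V=V_0$, we obtain
$$\int w\mu_g\le K(R,a)\int w+\frac ht\,EV\cdot\int(g\nabla w+aw)+o(1).\tag{4}$$

If $\beta<1$, then $h/t\to0$, so $\Theta(w)\le\kappa(R)\int w$. This extends to all $0\le w\in L^1$ by density, which proves the upper bound.

If $\beta=1$, then $h=t$ and $\int g\nabla w=-\int w\nabla f+O(\delta)$. By (4) and density, for all $0\le w\in L^1$,
$$\Theta(w)\le\int w\,\psi_a(\nabla f),\qquad\psi_a(b)=K(R,a)+(a-b)\cdot EV.\tag{5}$$
In the unit-rate process, $\psi_a(b)$ is the mean of $U_j+c_{R,b}(-X_j)$ at the index $j$ that is optimal for $c_{R,a}$. Hence $\psi_a(b)\ge K(R,b)$ for $|b|<R$, with equality at $b=a$. So $\psi_a$ is the tangent plane of $K(R,\cdot)$ at $a$:
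$$\psi_a(b)=\kappa(R)\,\frac{1-a\cdot b/R^2}{\sqrt{1-|a|^2/R^2}}.$$
Let $(a_i)$ be dense in the open ball of radius $R$. This formula shows that $\min_{i\le I}\psi_{a_i}(b)\downarrow K(R,b)$ for all $|b|\le R$.

Split $w$ according to the first index that minimises $\psi_{a_i}(\nabla f(x))$ over $i\le I$. Apply (5) to each piece, add, and let $I\to\infty$. This gives $\Theta(w)\le\int w\,K(R,\nabla f)$, as required. ∎

## 4. The lower bound in Theorem 1

We first show that, on a large block, the unbiased estimator lies in the closed span of the likelihood ratios. This is Barankin's criterion [B], and the π-system argument follows the completeness proof in [RS]. We then turn the approximating signed combinations into scores of genuine priors, by perturbing a vanishing fraction of many blocks. Related information bounds for mixtures appear in [Z].

### 4.1 One block

Let $Q_L=[0,L]^d$. For continuous $\gamma\ge0$ vanishing outside $(0,L)^d$, let $\mathsf P_\gamma$ be the law of the unit-rate Poisson process on $\{x\in Q_L,\ y\ge\gamma(x)\}$. Put $\mathcal L_\gamma=d\mathsf P_\gamma/d\mathsf P_0$.

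A *pattern of value $\sigma$* is a finite family of such functions $\gamma_k$ and real numbers $\alpha_k$ such that
$$\sum_k\alpha_k\int\gamma_k=\mathsf E_0S^2=L^d\sigma,\qquad\text{where }S=\sum_k\alpha_k(\mathcal L_{\gamma_k}-1).\tag{6}$$
Given a gauge $c=c_{R,a}$, let $\mathcal G$ be the set of such $\gamma$ that satisfy $\gamma(x)-\gamma(x')\le c(x-x')$ for all $x,x'\in\mathbb R^d$.

**Lemma 5.** For each $\epsilon>0$ and all large $L$, there is a pattern with all $\gamma_k\in\mathcal G$ and value at least $K(R,a)-\epsilon$.

*Proof.* The set $\mathcal G$ is closed under maxima. Its largest element is $\bar\gamma(x)=\inf_{x'\notin(0,L)^d}c(x-x')$. Define
$$\hat\gamma(x)=\bar\gamma(x)\wedge\min_j\big(Y_j+c(x-X_j)\big),\qquad T=\int\hat\gamma-\#\{j:Y_j\le\hat\gamma(X_j)\}.$$
Then $\hat\gamma\in\mathcal G$, and (2) gives $\mathcal L_\gamma=e^{\int\gamma}\mathbf 1\{\gamma\le\hat\gamma\}$ for $\gamma\in\mathcal G$. Lemma 4 with $\varphi=\mathbf 1\{y\le\bar\gamma(x)\}$ yields
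$$\mathsf E_\gamma T=\int\gamma\quad(\gamma\in\mathcal G),\qquad\mathsf E_0T^2=\int\mathsf E_0\hat\gamma\ge\int_{Q_L}E[\bar\gamma(x)\wedge Z]\,dx.$$
The inequality holds because adding points outside $Q_L$ can only lower $\hat\gamma$. By (3), $\liminf_{L\to\infty}L^{-d}\mathsf E_0T^2\ge K(R,a)$.

*The statistic $T$ is almost surely a function of $\hat\gamma$.* Almost surely there are no ties, so near a counted point $X_j$ we have $\hat\gamma=Y_j+c(\cdot-X_j)<\bar\gamma$. Thus $X_j$ is a strict local minimiser. At any other $x$ with $\hat\gamma(x)<\bar\gamma(x)$, we have $\hat\gamma(x)=Y_j+c(x-X_j)$ for some $X_j\ne x$, and moving towards $X_j$ lowers $\hat\gamma$. So the count equals the number of local minimisers of $\hat\gamma$ in $\{\hat\gamma<\bar\gamma\}$. This number is measurable in $\hat\gamma$: it is the largest number of disjoint closed rational balls in that set on which the minimum is smaller than on the boundary sphere.

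*The likelihood ratios span.* The events $\{\gamma\le\hat\gamma\}$, $\gamma\in\mathcal G$, form a π-system containing the whole space. They generate $\sigma(\hat\gamma)$. Indeed, for $0\le u\le\bar\gamma(x_0)$ the function $\gamma=(u-c(x_0-\cdot))_+$ belongs to $\mathcal G$, and $\{\gamma\le\hat\gamma\}=\{\hat\gamma(x_0)\ge u\}$. Hence the $\mathcal L_\gamma-1$ span a dense subspace of the centred variables in $L^2(\sigma(\hat\gamma),\mathsf P_0)$.

Let $S=\sum\alpha_k(\mathcal L_{\gamma_k}-1)$ be the orthogonal projection of $T$ onto the span of finitely many of them. Then
$$\sum\alpha_k\int\gamma_k=\mathsf E_0[ST]=\mathsf E_0S^2,$$
and this can be made arbitrarily close to $\mathsf E_0T^2$. ∎

### 4.2 Many blocks

The next lemma holds for every $\beta>0$. Fix a continuous $f_0$ and a finite partition of $D$ into cubes $D_i$. For each $i$ fix a pattern of value $\sigma_i$, all with the same $L$.

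Consider the cubes $Q=x_Q+hQ_L$ of the grid of mesh $Lh$ that lie in some $D_i$. Each uses the pattern of its $D_i$, which we suppress in the notation. Put $\gamma_0=0$, and let $\mathcal F_n$ be the set of functions
$$g=f_0+\sum_Qt\,\gamma_{k_Q}\big((\cdot-x_Q)/h\big)$$
with arbitrary labels $k_Q$.

**Lemma 6.** If $\Phi\in C^1$, then
$$\liminf_nv_n^{-1}\inf_{\tilde F}\max_{g\in\mathcal F_n}E_g(\tilde F-F(g))^2\ge\Sigma:=\sum_i\sigma_i\int_{D_i}\Phi'(f_0)^2 .$$

*Proof.* Let $M=h^{-d}$, so that $v_n=M/n^2$ and $|Q|=L^d/M$. Put $w_Q=\Phi'(f_0(x_Q))$ and fix $s_0>0$. Given $s\in[-s_0,s_0]$, draw the labels independently with
$$P(k_Q=k\mid s)=p_{Q,k}(s)=M^{-1/4}+s\,w_Q\alpha_kM^{-1/2}\qquad(k\ge1).$$
For large $n$ these numbers are positive, whatever the signs of the $\alpha_k$. The remaining mass, which is $1-o(1)$, goes to label $0$.

Under $P_{f_0}$, the maps $(x,y)\mapsto((x-x_Q)/h,(y-f_0(x))/t)$ turn the blocks into independent copies of $\mathsf P_0$. So, given $s$, the data have density
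$$\prod_Q\Big(1+\sum_{k\ge1}p_{Q,k}(s)(\mathcal L_{Q,k}-1)\Big)$$
with respect to $P_{f_0}$, where $\mathcal L_{Q,k}$ is $\mathcal L_{\gamma_k}$ evaluated on block $Q$. Each factor is bounded, is at least $1-o(1)$, and has $s$-derivative $w_QM^{-1/2}S_Q$. By (6) and convergence of Riemann sums, the Fisher information satisfies, uniformly in $s$,
$$I_n(s)\le(1+o(1))M^{-1}\sum_Qw_Q^2\,\mathsf E_0S_Q^2=\Sigma+o(1).$$

Label $k$ on $Q$ changes $F$ by $n^{-1}(w_Q\int\gamma_k+o(1))$, uniformly in $Q$ and $k$. Therefore $\vartheta(s)=v_n^{-1/2}E[F(g)\mid s]$ is affine in $s$, with slope
$$M^{-1}\sum_Qw_Q^2\sum_k\alpha_k\int\gamma_k+o(1)=\Sigma+o(1).$$
Each label is nonzero with probability $O(M^{-1/4})$, so
$$v_n^{-1}\operatorname{Var}(F(g)\mid s)=O(M^{-1/4}).\tag{7}$$

Give $s$ the density $s_0^{-1}\cos^2(\pi s/2s_0)$, whose Fisher information is $\pi^2/s_0^2$. The van Trees inequality [GL] states that every estimator $\tilde\vartheta$ satisfies
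$$E(\tilde\vartheta-\vartheta(s))^2\ge\frac{(E\vartheta'(s))^2}{EI_n(s)+\pi^2/s_0^2}.$$
Apply this to $\tilde\vartheta=v_n^{-1/2}\tilde F$, and use (7) with the triangle inequality in $L^2$. The normalised Bayes risk for $F(g)$ is then at least $\Sigma^2/(\Sigma+\pi^2/s_0^2)-o(1)$, uniformly in $\tilde F$. Let $s_0\to\infty$. ∎

### 4.3 End of the proof of Theorem 1

Fix $\delta>0$. Extend $f$ to $\mathbb R^d$ by composing it with the projection onto $D$. Let $f_0$ be $1-\epsilon$ times its mollification at scale $\epsilon$. Then $f_0$ is smooth, lies in $\mathcal C^\beta((1-\epsilon)R)$, and satisfies $\|f_0-f\|_\infty<\delta/2$ for small $\epsilon$. Fix $R'\in((1-\epsilon)R,R)$.

We choose patterns from Lemma 5 so that $\mathcal F_n\subset\mathcal U_\delta$ for large $n$. Write $u=g-f_0$ for $g\in\mathcal F_n$. Then $\|u\|_\infty=O(t)$. Also $u$ is the maximum of its summands, so it inherits any gauge inequality that they share.

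*Case $\beta<1$.* Use the single cube $D$ and the gauge $c_{R',0}$, so that $u\in\mathcal C^\beta(R')$. Since $f_0$ is smooth, there is $r_1>0$ such that $|f_0(x)-f_0(x')|\le(R-R')|x-x'|^\beta$ for $|x-x'|\le r_1$. For $|x-x'|>r_1$ and large $n$ we have $|u(x)-u(x')|\le\epsilon R|x-x'|^\beta$. Hence $g\in\mathcal C^\beta(R)$.

*Case $\beta=1$.* Choose the $D_i$ so small that $|\nabla f_0-a_i|\le R-R'$ on $D_i$, where $a_i$ is a value of $\nabla f_0$ there. Use the gauge $c_{R',a_i}$ on $D_i$. For $x,x'\in D_i$,
$$g(x)-g(x')\le a_i\cdot(x-x')+(R-R')|x-x'|+c_{R',a_i}(x-x')=R|x-x'|.$$
Since $g$ is continuous, it is $R$-Lipschitz on $D$.

In both cases Lemmas 5 and 6 bound the lower limit of the normalised minimax risk over $\mathcal U_\delta$ from below by $\sum_iK(R',a_i)\int_{D_i}\Phi'(f_0)^2$, where $a_i=0$ if $\beta<1$. Let $R'\uparrow R$, and then $\epsilon\downarrow0$. If $\beta=1$, then $\nabla f_0\to\nabla f$ almost everywhere. Dominated convergence gives the local lower bound.

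For the global statements, the bounded class is compact, so a finite cover by neighbourhoods gives the upper bound. The local lower bound at constant functions with values in $(-B,B)$ matches it. For $\Phi(u)=u$, the risk of $\hat F^{\rm RW}$ does not change when a constant is added to $g$, so the bound $B$ can be dropped. ∎

## 5. An unbiased estimator for arbitrary smoothness

For $\beta>2$ the class $\mathcal C^\beta(R)$ contains all quadratic polynomials. The upper envelope of its members lying below the data is therefore infinite almost everywhere, and there is no analogue of $\hat g$.

We use a different device. A Poisson process above $g$, minus its own upward translate by $1$, is a signed measure whose mean is Lebesgue measure on the strip $\{g\le y<g+1\}$. In expectation, this lets us interpolate points that are certain to be close to $g$.

Fix an integer $\ell\ge0$. Let $\mathcal P$ be the space of polynomials of degree at most $\ell$ on $D$, and let $k=\dim\mathcal P$. Constants in the next proposition depend only on $d$ and $\ell$.

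**Proposition 7.** Let $\eta_1,\eta_2$ be independent unit-rate Poisson processes above $g$ on $D$. Suppose $\|g-P_0\|_\infty\le1$ for some unknown $P_0\in\mathcal P$. Let $\Psi$ be locally Lipschitz, with a fixed locally bounded Borel version of $\Psi'$, and let $\theta=\int\Psi(g)$. There are a statistic $T$ and a random variable $G\ge1$ with $P(G>s)\le Ce^{-s/C}$ such that
$$|T-\theta|\le CG^{k+1}\sup_{x\in D,\ |v|\le G}|\Psi'(g(x)+v)|.\tag{8}$$
If the right side is integrable, then $ET=\theta$.

*Proof.* **Construction.** Choose $k$ interior points of $D$ at which interpolation in $\mathcal P$ is uniquely solvable. By continuity, there are disjoint small cubes $B_1,\dots,B_k\subset D$ around them, each of volume $b$, and $\Lambda\ge1$, such that
$$\|P\|_\infty\le\Lambda\max_i|P(x_i)|\qquad(P\in\mathcal P,\ x_i\in B_i).\tag{9}$$
For $z=(x_i,y_i)_{i\le k}$ with $x_i\in B_i$, let $P_z\in\mathcal P$ be the interpolating polynomial. For $e\in\{0,1\}^k$ write $z+e=(x_i,y_i+e_i)_{i\le k}$.

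Put $A=2\Lambda+1$. Call $P$ *feasible* if $P(X)\le Y+A$ for all $(X,Y)\in\eta_1$. Define
$$W(P)=\int_D\Psi(P+A)-\sum_{(X,Y)\in\eta_1}\Psi'(Y)\mathbf 1\{Y\le P(X)+A\}.$$

As a pilot we use a variant of the local polynomial boundary estimator (cf. [JMR]). Enumerate the polynomials in $\mathcal P$ with rational coefficients. Let $\tilde P$ be the first feasible one whose integral is within $1$ of the supremum over all feasible rational ones. We show below that this supremum is finite. All polynomials near $P_0$ are feasible, so $\int(\tilde P-P_0)\ge-1$. Set
$$\tilde\theta=\int\Psi(\tilde P),\qquad\zeta(z)=\mathbf 1\{P_z\text{ feasible}\}\,\big(W(P_z)-\tilde\theta\big),$$
$$T=\tilde\theta+b^{-k}\sum_z\sum_{e\in\{0,1\}^k}(-1)^{e_1+\dots+e_k}\zeta(z+e).$$
Here $z$ runs over the $k$-tuples of points of $\eta_2$ whose $i$-th point lies over $B_i$. We set $T=0$ whenever these expressions are undefined.

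**Localisation.** For $P\in\mathcal P$ put $s=\max_D(P-P_0)_+$. Consider polynomials of two kinds:

1. those with $\int(P-P_0)\ge-1$;
2. those of the form $P_z$ with $y_i\ge g(x_i)$ for all $i$.

Both satisfy $\|P-P_0\|_\infty\le C(1+s)$. For the first kind, use $\|P-P_0\|_1\le2s+1$ and equivalence of norms on $\mathcal P$. For the second, use $-1\le(P-P_0)(x_i)\le s$ and (9).

If $s\ge1$, it follows that $\|\nabla(P-P_0)\|_\infty\le Cs$. Hence $P-P_0\ge s/2$ on some cell of a fixed, sufficiently fine grid of $D$. Let $Z_*\ge1$ be the least number such that over every cell there is a point of $\eta_1$ with $Y-g(X)\le Z_*$. It has an exponential tail. If $P$ is feasible, evaluating at such a point gives $s/2\le Z_*+A+1$. Thus
$$\|P-g\|_\infty\le C_1Z_*\quad\text{for every feasible }P\text{ of either kind.}\tag{10}$$
In particular the supremum defining $\tilde P$ is finite.

Let $N_*$ count the points of $\eta_1+\eta_2$ with $Y-g(X)\le(C_1+A)Z_*$, and put $G=(C_1+A)Z_*+N_*$. Splitting according to whether $(C_1+A)Z_*\le s/10$ gives
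$$P(G>s)\le Ce^{-s/C}+P\big(\mathrm{Poisson}(s/5)>9s/10\big)\le Ce^{-s/C}.$$
By (10), at most $2^kG^k$ terms of the sum in $T$ are nonzero. For each of them, $|W(P_{z+e})-\theta|$ is at most $G$ times the supremum in (8). The same bound holds for $|\tilde\theta-\theta|$. This proves (8).

**Unbiasedness.** Given $\eta_1$, (10) shows that $\zeta$ is bounded and has bounded support on $\{y_i\ge g(x_i)\ \forall i\}$. The restrictions of $\eta_2$ over the $B_i$ are independent. Campbell's formula and a change of variables give
$$E[T\mid\eta_1]=\tilde\theta+b^{-k}\int\zeta(z)\prod_{i=1}^k\big(\mathbf 1\{y_i\ge g(x_i)\}-\mathbf 1\{y_i\ge g(x_i)+1\}\big)\,dz=\tilde\theta+b^{-k}\int_{\mathcal S}\zeta ,$$
where $\mathcal S=\{z:x_i\in B_i,\ 0\le y_i-g(x_i)<1\ \forall i\}$ has volume $b^k$.

For $z\in\mathcal S$, (9) gives $\|P_z-g\|_\infty\le2\Lambda+1=A$. So $P_z$ is feasible, and therefore
$$E[T\mid\eta_1]=b^{-k}\int_{\mathcal S}W(P_z)\,dz.$$
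Moreover $g\le P_z+A\le g+2A$ on $\mathcal S$, so Campbell's formula gives $EW(P_z)=\theta$, and Fubini's theorem applies. ∎

**The global estimator.** Split the data into two independent halves by coin tossing. Partition $D$ into $m=J^d$ equal cubes $Q$, and put $\tau=2m/n$. Map each $Q$ onto $D$ and divide heights by $\tau$; each half then has unit rate. Let $T_Q$ be the statistic of Proposition 7 for $\Psi(u)=\Phi(\tau u)$, and put
$$\hat F_m=m^{-1}\sum_QT_Q .$$
Averaging over the coin tosses removes the randomisation, preserves the mean, and does not increase the mean squared error.

Let $\beta\le\ell+1$ and $g\in\mathcal C^\beta(R)$. By Taylor's theorem, on each $Q$ the function $g$ is within $C_0RJ^{-\beta}$ of a polynomial of degree at most $\ell$, where $C_0=C_0(d,\ell)$. Suppose that
$$J^{\beta+d}\ge C_0Rn.\tag{11}$$
Then this error is at most $\tau$, and Proposition 7 applies. The $T_Q$ are independent and, with $\theta_Q=m\int_Q\Phi(g)$,
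$$|T_Q-\theta_Q|\le C\tau G_Q^{k+1}\sup_{x\in Q,\ |v|\le\tau G_Q}|\Phi'(g(x)+v)|.\tag{12}$$
Whenever the right side is integrable, $ET_Q=\theta_Q$.

## 6. Proof of Theorem 2

Take $\ell=\lceil\beta\rceil-1$. For the upper bounds, take the least $J$ satisfying (11).

**Upper bound in (a).** By (A), the right side of (12) is square integrable for every $g$ once $\tau$ is small enough. So $\hat F_m$ is unbiased. For $g\in\mathcal U_\delta$ and any $x_Q\in Q$, split according to whether $G_Q\le\tau^{-1/2}$. This gives
$$\operatorname{Var}T_Q\le C\tau^2\big(\Phi'(f(x_Q))^2+\epsilon_{n,\delta}\big),\qquad\lim_{\delta\downarrow0}\limsup_n\epsilon_{n,\delta}=0,$$
uniformly in $g$ and $Q$. Sum over $Q$, and use $\tau^2/m=4m/n^2\sim4(C_0R)^{d/(\beta+d)}v_n$.

**Lower bound in (a).** Fix a nonzero $\phi\ge0$ in $C_c^\infty((0,1)^d)$ whose partial derivatives of orders $0,\dots,\ell+1$ are bounded by $1/(2d)$. Every sum of distinct integer translates of $\phi$ then satisfies the $\mathcal C^\beta(1)$ condition on $\mathbb R^d$, for every $\beta\le\ell+1$.

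Let $L^{-(\beta+d)}=R-R_0$ and $\bar\phi=\int\phi$. Put $\gamma_1=L^{-d}\phi(\cdot/L)$ and $\alpha_1=\bar\phi/(e^{\bar\phi}-1)$. Since $\mathsf E_0(\mathcal L_{\gamma_1}-1)^2=e^{\bar\phi}-1$, this is a pattern of value $L^{-d}\bar\phi^2/(e^{\bar\phi}-1)$. With $f_0=f$ we have $\mathcal F_n\subset\mathcal U_\delta$ for large $n$. Lemma 6 gives the claim.

**Upper bounds in (b).** Take $\Phi(u)=|u|^p$. Put $b_Q=(m\int_Q|g|^p)^{1/p}$ and $\varrho_m=\tau m^{-1/(2p)}\asymp r_n$. Polynomial approximation and equivalence of norms on $\mathcal P$ give $\sup_Q|g|\le C(b_Q+\tau)$. By (12), $\hat F_m$ is unbiased and
$$\operatorname{Var}\hat F_m\le C\tau^2m^{-2}\sum_Q\big(b_Q^{2p-2}+\tau^{2p-2}\big),$$
with the convention $0^0=1$.

We have $\sum b_Q^p=m\|g\|_p^p$. Hence $\sum b_Q^{2p-2}$ is at most $m\|g\|_p^{2p-2}$ if $p\le2$, and at most $m^{2-2/p}\|g\|_p^{2p-2}$ if $p\ge2$. Both bounds are at most $m^{2-1/p}\|g\|_p^{2p-2}$. Thus, whenever (11) holds,
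$$\operatorname{Var}\hat F_m\le C\big(\varrho_m^2\|g\|_p^{2p-2}+\varrho_m^{2p}\big).\tag{13}$$

Let $\hat N=(\hat F_m)_+^{1/p}$. For $x,y\ge0$ we have $|x-y|\,y^{p-1}\le|x^p-y^p|$ and $|x-y|^p\le|x^p-y^p|$. Use the first inequality if $\|g\|_p\ge\varrho_m$. Otherwise use the second, together with Jensen's inequality. In both cases (13) gives $E_g(\hat N-\|g\|_p)^2\le C\varrho_m^2$. The test $\mathbf 1\{\hat N>\rho_n/2\}$ then has error sum $O(r_n^2/\rho_n^2)$.

**Lower bounds in (b).** We use the Bernoulli priors of [RW]. For $m=J^d$ and $0<\lambda\le m$, let $\pi_m$ be the law of
$$g=\frac mn\sum_Q\iota_Q\phi_Q .$$
Here $\phi_Q$ is $\phi$ transported to $Q$, and the $\iota_Q$ are independent Bernoulli variables with mean $\sqrt{\lambda/m}$. If $J^{\beta+d}\le Rn$, then $g\in\mathcal C^\beta(R)$. If $\lambda m\to\infty$, Chebyshev's inequality shows that, with $\pi_m$-probability tending to one,
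$$\|g\|_p\ge c_0\,\frac mn\Big(\frac\lambda m\Big)^{1/(2p)},\qquad c_0=2^{-1/p}\|\phi\|_p.\tag{14}$$

Let $\mathcal Z_m=\int(dP_g/dP_0)\,d\pi_m(g)$. If the $m$-partition refines or equals the $m'$-partition, then
$$E_0\mathcal Z_m\mathcal Z_{m'}\le\exp\big(2\lambda\sqrt{m'/m}\big).\tag{15}$$
Indeed, by (2) the left side equals $E\exp(n\int g\wedge g')$ for independent $g\sim\pi_m$ and $g'\sim\pi_{m'}$. Moreover
$$n\int g\wedge g'\le\sum_{Q'}\xi_{Q'},\qquad\xi_{Q'}=\iota'_{Q'}\frac{m'}m\sum_{Q\subset Q'}\iota_Q .$$
The $m'$ variables $\xi_{Q'}$ are independent, lie in $[0,1]$, and have mean $\lambda/\sqrt{mm'}$. The bound $e^\xi\le1+2\xi$ proves (15).

Now take $J=\lfloor(Rn)^{1/(\beta+d)}\rfloor$ and fix a small $\lambda$. By (14) and (15), at separation $\frac12c_0R^{(d-d/(2p))/(\beta+d)}\lambda^{1/(2p)}r_n$ every test has error sum at least $1-\frac12(e^{2\lambda}-1)^{1/2}-o(1)$. Letting $\lambda\downarrow0$ gives the testing lower bound. Thresholding an estimator at half this separation and applying Markov's inequality gives the estimation lower bound. ∎

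## 7. Proof of Theorem 3

Take $\ell=\lceil\beta_1\rceil-1$. Let $\mathcal M$ be the set of numbers $m=2^{jd}$ in $[n^{d/(\ell+2+d)},n]$. Given $(\beta,R)$, let $m_*$ be the least $2^{jd}$ for which $J=2^j$ satisfies (11). Then $m_*\asymp n^{d/(\beta+d)}$, and $m_*\in\mathcal M$ for large $n$. For fixed $R$, both facts are uniform in $\beta\in[\beta_0,\beta_1]$.

We need one deviation bound. Let $m\in\mathcal M$, and let $\xi_1,\dots,\xi_m$ be independent and centred, with $P(|\xi_i|>s)\le C\exp(-s^{1/C})$. Then there is $C'$ such that, for large $n$,
$$P\Big(\Big|\sum\xi_i\Big|>C'\sqrt{mx}\Big)\le3e^{-x},\qquad1\le x\le5\log n.\tag{16}$$
To see this, truncate the $\xi_i$ at $(\log n)^{2C}$. This changes the sum with probability at most $n^{-5}$, and changes its mean by $o(1)$. Bernstein's inequality then gives (16), because $(\log n)^{2C}\sqrt{mx}=o(m)$.

**(a)** We use Lepski's method [L]. For $m\ge m_*$ in $\mathcal M$, (12) gives $|T_Q-\theta_Q|\le C\tau G_Q^{k+1}$. By (16),
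$$P_g(|\hat F_m-F(g)|>\delta_m)\le3n^{-5},\qquad\delta_m=C''\sqrt{m\log n}/n,$$
where $C''$ does not depend on $\beta$ or $R$. Let $\hat m$ be the least $m\in\mathcal M$ such that $|\hat F_m-\hat F_{m'}|\le2\delta_{m'}$ for all $m'\ge m$ in $\mathcal M$. The estimator is $\hat F_{\hat m}$.

On $\{\hat m\le m_*\}$ its error is at most $2\delta_{m_*}+|\hat F_{m_*}-F(g)|$, which contributes $O(v_n\log n)$ to the risk.

The event $\{\hat m>m_*\}$ has probability $O(n^{-5}\log n)$. For $m\ge m_*$ the fourth moments of $\hat F_m-F(g)$ are uniformly bounded, since $\tau\le2$. By Cauchy–Schwarz, this event contributes $O(n^{-5/2}(\log n)^{3/2})=o(v_n)$.

**(b)** This is a constrained risk argument in the manner of [L, BL]. Take $J=\lfloor(Rn)^{1/(\beta+d)}\rfloor$ and $\lambda=\frac\epsilon4\log n$, and consider the boundary $u_0+g$ with $g\sim\pi_m$. By (14) with $p=1$, with probability tending to one,
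$$|F(u_0+g)-\Phi(u_0)|\ge\tfrac12|\Phi'(u_0)|\,\|g\|_1\ge2\Delta_n,\qquad\text{where }\Delta_n^2\asymp v_n\log n .$$
By Markov's inequality, the event $\{|\tilde F-\Phi(u_0)|>\Delta_n\}$ has probability $O(n^{-\epsilon})$ under $P_{u_0}$. By (15), the likelihood ratio of the mixture has second moment at most $n^{\epsilon/2}$. By Cauchy–Schwarz, the event has probability $O(n^{-\epsilon/4})$ under the mixture. So the Bayes risk of $\tilde F$ is at least $(1-o(1))\Delta_n^2$.

**(c)** Take $\Phi(u)=|u|^p$. Under $g=0$, Proposition 7 applies for every $m$. The $T_Q$ are centred and satisfy $|T_Q|\le C\tau^pG_Q^{k+p}$. Reject when
$$\hat F_m>C'\varrho_m^p\sqrt{2\log\log n}\quad\text{for some }m\in\mathcal M .$$
By (16), the level is $O(1/\log n)$.

Now let $g$ belong to the alternative with smoothness $\beta$. Then $\varrho_{m_*}\asymp r_n(\beta)$, so for large $C_*$ the mean $\|g\|_p^p$ of $\hat F_{m_*}$ is at least twice the threshold. By (13) and Chebyshev's inequality, the type II error is at most
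$$C\big[(\varrho_{m_*}/\|g\|_p)^2+(\varrho_{m_*}/\|g\|_p)^{2p}\big],$$
which tends to $0$ uniformly.

For the lower bound we mix over scales, as in [S]. Let $\mathcal J$ be the set of integers $j$ such that $2^{j(\beta+d)}=Rn$ for some $\beta\in[\beta_0,\beta_1]$. Then $|\mathcal J|\asymp\log n$. Put $\lambda=\frac14\log\log n$, and average the priors $\pi_{2^{jd}}$ over $j\in\mathcal J$. By (14), for small $C_*$ this prior gives the alternative mass $1-o(1)$.

By (15) and the inequality $e^{2\lambda x}-1\le xe^{2\lambda}$ for $x\in[0,1]$, the $\chi^2$-divergence of the mixture from $P_0$ is at most
$$\frac{e^{2\lambda}}{|\mathcal J|^2}\sum_{i,j\in\mathcal J}2^{-d|i-j|/2}=O\big((\log n)^{-1/2}\big).$$
Hence the minimax sum of errors tends to $1$. ∎
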